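\documentclass[11pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\KK}{\mathbb K}
\newcommand{\bt}{\mathbf t}
\newcommand{\br}{\mathbf r}
\newcommand{\bk}{\mathbf k}
\newcommand{\bz}{\mathbf z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\sR}{\mathsf R}
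\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ad}{\operatorname{ad}}

\title[Bimodule Crossings and Relative Habiro Lifts]{Bimodule Crossings and Relative Habiro Lifts of Type-$A$ Knot Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang and Zhou proved that the reduced $\mathfrak{sl}_n$ invariants of a
knot are the color values of one element of a relative Habiro ring,
with one Alexander polynomial in the denominator for each positive
root. We give a short proof of their theorem. A tensor power of a Verma
module is identified with an algebra, defined over $\mathbb Z[Q^{\pm1}]$,
on which every crossing acts as a bimodule map. Near a root of unity
this forces the Taylor coefficients of the crossing to be differential
operators over a central polynomial ring. The graded trace of a braid
is therefore rational in every order, with Burau determinants as
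denominators. The argument includes the root $Q=1$. Integrality and
gluing follow because all local expansions are sums of the same
integral power series. The proof uses no formula for the entries of the
$R$-matrix, no cyclotomic expansion, and no Kontsevich integral.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Fix $n\ge2$ and a zero-framed knot $K\subset S^3$, and put $d=n-1$ and
$\N=\Z_{\ge0}$. For $\br\in\N^d$ let $J_{\br}(Q)$, where $Q=q^2$, be
the Reshetikhin--Turaev invariant \cite{RT} of $K$ for the irreducible
$U_q(\mathfrak{sl}_n)$-module of highest weight
$\lambda=\sum_ir_i\omega_i$, divided by that of the unknot. One would
like to regard these invariants as the values at $t_i=Q^{r_i}$ of one
function of $Q$ and $\bt=(t_1,\ldots,t_d)$. The poles of this function
are governed by the Alexander polynomial $\Delta_K$, which we take
symmetric and with $\Delta_K(1)=1$. Write
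$\bt^\gamma=\prod_it_i^{\gamma_i}$ for an element
$\gamma=\sum_i\gamma_i\alpha_i$ of the root lattice, and put
\[
 D(\bt)=D_{K,n}(\bt)=\prod_{\alpha>0}\Delta_K(\bt^\alpha),
 \qquad \bt^m=(t_1^m,\ldots,t_d^m).
\]

Garoufalidis and Wheeler \cite{GW} constructed such a function for
$n=2$, as an element of a relative Habiro ring, and conjectured that it
exists for every simple Lie algebra. Type $A$ is the main theorem of
Fang and Zhou \cite{FZ}. It is restated as Theorem~\ref{main:lift}
below, and the purpose of this paper is to give it a simpler proof.

\subsection{The relative Habiro ring and the type-\texorpdfstring{$A$}{A} lift}
\label{subsec:intro-lift}

Put $A=\Z[Q^{\pm1}]$ and $\Lambda=A[\bt^{\pm1}]$. For a root of unity
$\zeta$ of order $m$, put
$R_\zeta=\Z[\zeta][\bt^{\pm1},D(\bt^m)^{-1}]$ and $x=Q-\zeta$. The
following definition is that of \cite{GW,FZ}, written in the color
variables. In these variables the Frobenius twist consists in holding
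$\bt$ fixed.

\begin{definition}\label{def:relative}
The ring $\mathcal H_{\rm rel}(D)$ consists of the Galois-equivariant
families $g_\zeta(\bt,x)\in R_\zeta[[x]]$ with the following gluing
property. Let $\zeta,\xi$ have orders $m,pm$ with $p$ prime, and suppose
that they are congruent modulo the maximal ideal of $\mathcal O$, a
completion of a ring of cyclotomic integers at a prime above $p$. Then
\begin{equation}\label{eq:gluing}
 g_\zeta(\bt,x+\xi-\zeta)=g_\xi(\bt,x)
\end{equation}
as power series over the $p$-adic completion of
$\mathcal O[\bt^{\pm1},D(\bt^m)^{-1}]$.
\end{definition}

A family has the value $f\in A$ at $\br\in\N^d$ if
$g_\zeta((\zeta+x)^{\br},x)=f(\zeta+x)$ for all $\zeta$. The families
with a value in $A$ at every $\br$ form the subring
$\mathcal H_{\rm rel}(D)_{\rm pol}$.

The Newton polynomial
$P_{\bk}(\bt)=\prod_i\prod_{0\le j<k_i}(t_i-Q^j)$ vanishes at
$\bt=Q^{\br}$ unless $\bk\le\br$, and is nonzero at $Q^{\bk}$. So any
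function $\N^d\to\Q(Q)$ is interpolated by exactly one series
$\sum_{\bk}c_{\bk}P_{\bk}$ with $c_{\bk}\in\Q(Q)$. The series with all
$c_{\bk}\in A$ form the Newton ring $\mathcal N_d^+(A)$. The Newton
image of an element of $\mathcal H_{\rm rel}(D)_{\rm pol}$ is the
series that interpolates its values.

\begin{maintheorem}[Fang--Zhou]\label{main:lift}
For all $n\ge2$ and all $K$, the invariants $J_{\br}$ are interpolated
by an element $\mathcal J_{K,n}\in\mathcal N_d^+(A)$. Exactly one
family $\mathscr J_{K,n}=(g_\zeta)\in\mathcal H_{\rm rel}(D)_{\rm pol}$
has the value $J_{\br}$ at every $\br\in\N^d$, and $\mathcal J_{K,n}$
is its Newton image. Moreover
\[
 g_1(\bt,0)=D(\bt)^{-1},\qquad
 D(\bt^m)\,g_\zeta(\bt,0)\in\Z[\zeta][\bt^{\pm1}]
 \quad\text{for $\zeta$ of order $m$}.
\]
\end{maintheorem}

\subsection{One series for all roots of unity}
\label{subsec:intro-series}

Every assertion of Theorem~\ref{main:lift} will be read off from one
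power series in an auxiliary variable $s$. This series is a graded
trace of a braid, and its coefficients are integral.

\begin{maintheorem}[The integral trace series]\label{main:series}
There are a series $Z(s)=\sum_{N\ge0}Z_Ns^N\in\Lambda[[s]]$ and
polynomials $\delta_m(s)\in\Z[\bt^{\pm1}][s]$, $m\ge1$, with
$\delta_m(1)=D(\bt^m)$, such that the following hold.
\begin{enumerate}
\item For $\br\in\N^d$, the specialization of $Z$ at $\bt=Q^{\br}$ is
a polynomial in $s$ whose value at $s=1$ is $J_{\br}$.
\item If $\zeta$ has order $m$ and $j\ge0$, then
$\delta_m^e\cdot[x^j]Z|_{Q=\zeta+x}$ is a polynomial in $s$ for some
$e\ge1$. For $j=0$ one can take $e=1$.
\item $\delta_1\cdot Z|_{Q=1}=1$.
\end{enumerate}
\end{maintheorem}

For the trefoil and $n=2$, for instance,
\begin{equation}\label{eq:trefoil}
 Z(s)=t^{-1}\sum_{N\ge0}\Bigl(\frac{s}{Qt}\Bigr)^N
        \prod_{k=0}^{N-1}(1-Q^kt^{-1}),\qquad
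 \delta_m(s)=t^m-s^m(1-t^{-m}).
\end{equation}

We define $g_\zeta$ by setting $s=1$ in the rational functions of
part~(2). This way of summing a series commutes with ring
homomorphisms. Galois conjugation, re-expansion at a nearby root and
evaluation at a color are all ring homomorphisms, so the three required
compatibilities have a common proof. That gluing should come from a
common origin of the expansions is also the principle used in \cite{GW}
for a $q$-hypergeometric state sum. Here it takes the place of the
recognition theorem of \cite[Section~4]{FZ}. The integrality of $Z$
also gives the Newton element, which \cite[Section~3]{FZ} derives from
the cyclotomic expansion of Beliakova and Gorsky \cite{BG}.

\subsection{Rationality from a bimodule identity}
\label{subsec:intro-method}

The study of such traces as perturbations of Burau determinants goes
back to Rozansky \cite{Rozansky}, for $n=2$ and $Q=1$. The leading term
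at the other roots of unity, again for $n=2$, is computed from Verma
modules in \cite{MW}. In higher rank, the leading term at $Q=1$ is a
theorem of Bar-Natan and Garoufalidis \cite{BNG}, recently reproved by
state sums in \cite{Nagasaka}.

We keep the outline of \cite[Sections~5--6]{FZ}: cut one strand, divide
the Poincar\'e--Birkhoff--Witt (PBW) exponents by $m$, and write each
Taylor coefficient of the braid as a differential operator combined
with a polynomial substitution. In \cite{FZ} that form is reached by
computing divided powers of root vectors, cancelling signs, and
resumming the root factors of the $R$-matrix by a Duhamel expansion.
This is done for $m>1$, and the root $Q=1$ is treated separately by the
rational Kontsevich invariant \cite{GKricker}.

We replace both arguments by one identity. The $b$th tensor power of a
Verma module is free of rank one over an algebra $B$, which is a
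twisted tensor product of $b$ copies of an algebra $H$. On $B$ the
crossing $\sR_a$ of the strands $a$ and $a+1$ satisfies
\begin{equation}\label{eq:intro-bimodule}
 \sR_a\bigl(c\,u\,y^{(a+1)}\bigr)=\bt^{-\gamma}\,c\,\sR_a(u)\,y^{(a)}.
\end{equation}
Here $c$ acts on the two strands through the coproduct, and $y^{(a)}$
is an element $y\in H$ of weight $\gamma$ placed on strand $a$. At
$Q=\zeta$ the $m$th powers of the root vectors generate a central
polynomial ring. Identity \eqref{eq:intro-bimodule} then expresses the
twisted commutators of a Taylor coefficient of $\sR_a^{\pm1}$ with
generators of this ring through the preceding coefficients. By
induction every coefficient is a differential operator, and none of
them has to be computed.

The description of the crossing is a variant of the construction of
$R$-matrices from braided Hopf algebras with an automorphism, due to
Garoufalidis and Kashaev \cite{GKashaev}. Central powers of root
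vectors come from De Concini and Kac \cite{DCK}, and the action of the
braiding on them is studied in \cite{KR}. The ordered exponentials in
Lemma~\ref{lem:multiplication} are borrowed from the Gaussian calculus
of Bar-Natan and van der Veen \cite{BV}.

Three standard results are used without proof: the dimensions of the
weight spaces of $U_q^-$, the braiding and the resulting formula
\eqref{eq:RT} for $J_{\br}$, and Burau's formula for $\Delta_K$. No
result of \cite{FZ} is used. Its other theorems, such as the general
recognition criterion and the uniform bound on pole orders, are not
reproved here.

\subsection{Organization of the paper}

Section~\ref{sec:braid} constructs $Z$ and proves
Theorem~\ref{main:series}(1). Section~\ref{sec:differential} contains
the general facts on differential operators, and
Section~\ref{sec:roots} applies them to finish
Theorem~\ref{main:series}. Theorem~\ref{main:lift} is deduced in
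Section~\ref{sec:summation}. Section~\ref{sec:trefoil} derives
\eqref{eq:trefoil}.

\section{Integral braid operators}
\label{sec:braid}

We normalize the root vectors so that their relations involve only $Q$
and become commutative at $Q=1$. We then define the crossing over
$\Lambda$ and compare its traces with the colored invariants.

\subsection{Root vectors}

Let $\varepsilon_1,\ldots,\varepsilon_n$ be the orthonormal basis of
$\Z^n$, and put $\alpha_{ij}=\varepsilon_i-\varepsilon_j$ and
$\alpha_i=\alpha_{i,i+1}$. We work in $U=U_q(\mathfrak{gl}_n)$ over
$\KK=\Q(q^{1/n})$. It has generators $E_i,F_i$ and group-like
generators $K_\eta$, $\eta\in\Z^n$, with
\[
 K_\eta F_i=q^{-(\eta,\alpha_i)}F_iK_\eta,\quad
 \Delta F_i=F_i\otimes1+K_{-\alpha_i}\otimes F_i,\quad
 \Delta E_i=E_i\otimes K_{\alpha_i}+1\otimes E_i.
\]
Weights of $\mathfrak{sl}_n$ are regarded as vectors with coordinate
sum zero, and $K_\eta$ acts on the weight $\eta'$ by $q^{(\eta,\eta')}$.
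Put
\[
 f_i=F_iK_{\varepsilon_i},\qquad z*y=\frac{zy-Qyz}{1-Q}.
\]
Moving the elements $K_\eta$ to the right in $f_i^2f_{i+1}$,
$f_if_{i+1}f_i$, $f_{i+1}f_i^2$ produces the scalars $q^{-1},1,q$. The
same scalars occur for $f_if_{i+1}^2$, $f_{i+1}f_if_{i+1}$,
$f_{i+1}^2f_i$. The quantum Serre relations therefore read
\begin{equation}\label{eq:serre}
 [f_i,f_j]=0\quad(|i-j|>1),\qquad
 [f_{i+1}*f_i,f_i]=[f_{i+1}*f_i,f_{i+1}]=0.
\end{equation}
Define $f_{ij}$ for $1\le i\le j\le n$ by $f_{ii}=1$ and
$f_{i,j+1}=f_j*f_{ij}$, so that $f_{i,i+1}=f_i$. Let $H\subset U$ be
the $A$-algebra generated by the $f_{ij}$. We give $f_{ij}$ the weight
$\alpha_{ij}$ and the height $j-i$. For $\gamma=\sum\gamma_i\alpha_i$
put $\nu(\gamma)=\sum\gamma_i\varepsilon_i$. The next lemma is a
rescaled form of the usual type-$A$ straightening relations
\cite{Yamane}.

\begin{lemma}\label{lem:relations}
If the intervals $[i,j]$ and $[k,l]$ are disjoint, or one contains the
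other, then $f_{ij}$ and $f_{kl}$ commute. If $i<k\le j<l$, then
\begin{equation}\label{eq:linked}
 f_{kl}f_{ij}=Qf_{ij}f_{kl}+(1-Q)f_{il}f_{kj}.
\end{equation}
The lexicographically ordered monomials in the $f_{ij}$, $i<j$, form an
$A$-basis of $H$. Those of weight $\gamma$ form a $\KK$-basis of
$U^-_{-\gamma}K_{\nu(\gamma)}$.
\end{lemma}

\begin{proof}
Disjoint intervals commute by \eqref{eq:serre}. If $y$ and $z$ commute,
then $z*y=yz$, and the operators $y*(\cdot)$ and $(\cdot)*y$ commute
with $z*(\cdot)$ and $(\cdot)*z$. For $l>j$ this gives
$(f_l*f_{jl})*f_{ij}=f_l*(f_{jl}*f_{ij})$. By induction on $l$,
\[
 f_{jl}*f_{ij}=f_{il}\qquad(i\le j\le l),
\]
which is \eqref{eq:linked} for $k=j$. Now let $i<k<j<l$, and suppose
that $f_{kj}$ commutes with $f_{ij}$ and $f_{kl}$. Then
\begin{equation}\label{eq:two-ways}
 \begin{aligned}
 f_{kl}*f_{ij}&=(f_{jl}*f_{kj})*f_{ij}=(f_{jl}*f_{ij})*f_{kj}
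   =f_{il}*f_{kj},\\
 f_{kl}*f_{ij}&=f_{kl}*(f_{kj}*f_{ik})=f_{kj}*(f_{kl}*f_{ik})
   =f_{kj}*f_{il}.
 \end{aligned}
\end{equation}
Subtracting gives $(1+Q)[f_{il},f_{kj}]=0$. So $f_{il}$ and $f_{kj}$
commute, and \eqref{eq:linked} follows.

All the relations are thus proved once we know that $f_{il}$ commutes
with $f_k$ for $i\le k<l$. We use induction on $l-i$, the case $l-i=1$
being trivial. For $k=i$ and $k=l-1$, apply \eqref{eq:serre} to
$f_{il}=f_{i+2,l}*f_{i,i+2}$ and to $f_{il}=f_{l-2,l}*f_{i,l-2}$. For
the other $k$, the induction hypothesis allows us to use
\eqref{eq:two-ways} with $j=k+1$.

The last term of \eqref{eq:linked} raises the sum of the squared
heights of the factors of a monomial by $2(k-i)(l-j)>0$. This sum is
bounded in each weight, so straightening terminates and the ordered
monomials span $H$ over $A$. The $\KK$-span of the weight $\gamma$ part
of $H$ is $U^-_{-\gamma}K_{\nu(\gamma)}$. By the PBW theorem
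\cite[Corollary~40.2.2]{Lusztig}, its dimension is the number of
partitions of $\gamma$ into positive roots. This is also the number of
ordered monomials of weight $\gamma$, so they are independent.
\end{proof}

\subsection{Several strands}

Fix $b\ge1$. For $y\in\KK H$ of weight $\gamma$ define elements of
$U^{\otimes b}$ by
\[
 y^{(a)}=K_{\nu(\gamma)-\gamma}^{\otimes(a-1)}\otimes y\otimes
          K_{\nu(\gamma)}^{\otimes(b-a)},\qquad
 y^{(a,a+1)}=K_{\nu(\gamma)-\gamma}^{\otimes(a-1)}\otimes\Delta y\otimes
          K_{\nu(\gamma)}^{\otimes(b-a-1)}.
\]
Both rules are algebra homomorphisms, and
$f_i^{(a,a+1)}=f_i^{(a)}+f_i^{(a+1)}$. Put
$\langle\gamma',\gamma\rangle=(\gamma',\nu(\gamma))$, so that
\[
 \langle\alpha_{ij},\alpha_{kl}\rangle
  =(\varepsilon_i-\varepsilon_j,\ \varepsilon_k+\cdots+\varepsilon_{l-1}),
 \qquad
 \langle\gamma,\gamma'\rangle+\langle\gamma',\gamma\rangle=(\gamma,\gamma').
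\]
If $y,z$ have weights $\gamma,\gamma'$ and $a<a'$, then
\begin{equation}\label{eq:exchange}
 z^{(a')}y^{(a)}=Q^{\langle\gamma',\gamma\rangle}\,y^{(a)}z^{(a')},
\end{equation}
because the tensor factors $a$ and $a'$ each contribute
$q^{\langle\gamma',\gamma\rangle}$. Hence the products
$y_1^{(1)}\cdots y_b^{(b)}$ of ordered monomials span an $A$-algebra
$B$, graded by total height.

Let $M$ be the Verma module with highest weight vector $v_\lambda$, and
put $\mathbf v=v_\lambda^{\otimes b}$. The product above sends
$\mathbf v$ to a nonzero multiple of
$y_1v_\lambda\otimes\cdots\otimes y_bv_\lambda$. By
Lemma~\ref{lem:relations} these products are therefore a basis of $B$,
which we call the monomial basis, and
\begin{equation}\label{eq:verma}
 B\otimes_A\KK\longrightarrow M^{\otimes b},\qquad u\longmapsto u\mathbf v,
\end{equation}
is bijective.

\begin{lemma}\label{lem:coproduct}
One has $f_{ij}^{(a,a+1)}=\sum_{k=i}^jf_{ik}^{(a)}f_{kj}^{(a+1)}$.
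\end{lemma}

\begin{proof}
Write $y'=y^{(a)}$, $y''=y^{(a+1)}$ and $u_k=f_{ik}'f_{kj}''$. We use
induction on $j$, starting from $j=i$, and must compute
$(f_j'+f_j'')*\sum_ku_k$. By \eqref{eq:exchange}, $f_j''$ commutes with
$f_{ik}'$, so $f_j''*u_k=f_{ik}'f_{k,j+1}''$. For $k<j$ the element
$f_j$ commutes with $f_{ik}$ and $\langle\alpha_{kj},\alpha_j\rangle=-1$.
Thus $f_j'u_k=Qu_kf_j'$, that is, $f_j'*u_k=0$. Finally
$f_j'*u_j=f_{i,j+1}'$.
\end{proof}

\subsection{The crossing}

For $1\le a<b$, let $C_a\subset B$ be the subalgebra generated by the
elements $y^{(a,a+1)}$ and $y^{(a')}$, where $y\in H$ and
$a'\ne a,a+1$.

\begin{lemma}\label{lem:factorization}
The two maps $C_a\otimes_AH\to B$ given by $c\otimes y\mapsto cy^{(a+1)}$
and $c\otimes y\mapsto cy^{(a)}$ are bijective.
\end{lemma}

\begin{proof}
By \eqref{eq:exchange}, $C_a$ is spanned by the products
$u\,z^{(a,a+1)}$, where $z$ is an ordered monomial and $u$ is a basis
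monomial supported on the other strands. Lemma~\ref{lem:coproduct}
shows that $z^{(a,a+1)}$ equals $z^{(a)}$ plus terms of smaller height
on strand $a$. So, as $y$ runs through the ordered monomials, the
elements $u\,z^{(a,a+1)}y^{(a+1)}$ are related to the monomial basis by
a triangular matrix with powers of $Q$ on the diagonal. For the second
map, interchange the roles of the strands $a$ and $a+1$.
\end{proof}

We may therefore define a $\Lambda$-linear automorphism of
$B_\Lambda=B\otimes_A\Lambda$ by
$\sR_a(cy^{(a+1)})=\bt^{-\gamma}cy^{(a)}$, for $c\in C_a$ and $y\in H$
of weight $\gamma$. It preserves height, fixes $1$, and satisfies
\begin{equation}\label{eq:bimodule}
 \sR_a(cu)=c\,\sR_a(u),\qquad
 \sR_a(uy^{(a+1)})=\bt^{-\gamma}\,\sR_a(u)\,y^{(a)}
 \qquad(u\in B_\Lambda).
\end{equation}
The cut and the pivotal element are combined in the algebra
endomorphism $\kappa$ of $B_\Lambda$ given, for $i<j$, by
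\[
 \kappa(f_{ij}^{(1)})=0,\qquad
 \kappa(f_{ij}^{(a)})=Q^{i-j}f_{ij}^{(a)}\quad(a>1).
\]
It is well defined because the monomials of positive height on the
first strand span an ideal, and the other monomials span a subalgebra.

Choose a braid word $\beta$ on $b$ strands, of writhe $w$, with closure
$K$. Its permutation is a $b$-cycle, so $b-1-w$ is even. Let
$\sR_\beta$ be obtained from $\beta$ by substituting $\sR_a$ for
$\sigma_a$. For an operator $T$ on a graded module that is finite free
in each degree, let $\Tr_sT$ be the series whose coefficient of $s^N$
is the trace of the diagonal block of $T$ in degree $N$. Define
\begin{equation}\label{eq:Z}
 Z(s)=\mu(\bt)\Tr_s(\kappa\sR_\beta)\in\Lambda[[s]],\qquad
 \mu(\bt)=\prod_{\alpha>0}(\bt^\alpha)^{(b-1-w)/2}.
\end{equation}

\subsection{Dominant colors}

We recall the definition of $J_{\br}$; see \cite{RT} and
\cite[Chapters~4 and~32]{Lusztig}. Let $L=M/W$ be the irreducible
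quotient of $M$. The braiding $\check R$ of $M\otimes M$ first applies
the quasi-$R$-matrix, which lies in
$1\otimes1+\prod_{\gamma>0}U^+_\gamma\otimes U^-_{-\gamma}$. It then
multiplies a tensor of weights $\eta,\eta'$ by $q^{(\eta,\eta')}$ and
flips the factors. It is a module automorphism, and
$\check R^{\pm1}$ interchanges $W\otimes M$ and $M\otimes W$. Let
$\beta_M$ and $\beta_L$ be the operators on $M^{\otimes b}$ and
$L^{\otimes b}$ in which $\sigma_a$ acts by
$q^{-(\lambda,\lambda)}\check R_{a,a+1}$. Let $\pi$ project the first
factor onto its highest weight line, and let $2\rho$ be the sum of the
positive roots. The twist acts on $L$ by
$q^{(\lambda,\lambda+2\rho)}$, so
\begin{equation}\label{eq:RT}
 J_{\br}=q^{-w(\lambda,2\rho)}
   \Tr\bigl((1\otimes K_{2\rho}^{\otimes(b-1)})\,\pi\beta_L\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main:series}(1)]
The operator $\check R_{a,a+1}$ commutes with $C_a$, since $C_a$ acts
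on the factors $a,a+1$ through the coproduct. For $y\in H$ of weight
$\gamma$ we have
\[
 y^{(a)}\mathbf v=q^{(b-1)(\nu(\gamma),\lambda)-(a-1)(\gamma,\lambda)}\,
  v_\lambda^{\otimes(a-1)}\otimes yv_\lambda\otimes
  v_\lambda^{\otimes(b-a)}.
\]
Also $\check R(v_\lambda\otimes yv_\lambda)
=q^{(\lambda,\lambda-\gamma)}yv_\lambda\otimes v_\lambda$, because the
$E_i$ kill $v_\lambda$. Hence
\[
 q^{-(\lambda,\lambda)}\check R_{a,a+1}(cy^{(a+1)}\mathbf v)
   =Q^{-(\gamma,\lambda)}cy^{(a)}\mathbf v\qquad(c\in C_a).
\]
At $\bt=Q^{\br}$ we have $\bt^\gamma=Q^{(\gamma,\lambda)}$. So
\eqref{eq:verma} carries $\sR_\beta$ to $\beta_M$, and in height $N$ it
carries $\kappa$ to $Q^{-N}\pi$.

Next, $\pi\beta_M$ and $\pi\beta_L$ have the same trace in each height.
We repeat the standard argument (compare \cite[Lemma~7.7]{GL} and
\cite[Section~6]{FZ}). Choose a graded complement $L'$ to $W$. For
$I\subseteq\{1,\ldots,b\}$ let $M_I$ be the tensor product with $W$ in
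the positions $I$ and $L'$ elsewhere. If $\sigma$ is the permutation of
$\beta$, then $\pi\beta_M$ maps $M_I$ into the sum of the $M_{I'}$ with
$I'\supseteq\sigma(I)$. As $\sigma$ is a $b$-cycle, the diagonal block
at $I$ vanishes unless $I$ is empty or full. The full set contributes
nothing, since $\pi$ kills $W^{\otimes b}$. The block at the empty set
is $\pi\beta_L$.

Since $L$ is finite-dimensional, $Z$ specializes to a polynomial in
$s$. On the image of $\pi$ in height $N$, the operator
$1\otimes K_{2\rho}^{\otimes(b-1)}$ is the scalar
$q^{(b-1)(\lambda,2\rho)}Q^{-N}$. Since
$\mu(Q^{\br})=q^{(b-1-w)(\lambda,2\rho)}$, the value at $s=1$ is
\eqref{eq:RT}.
\end{proof}

\section{Differential operators and graded traces}
\label{sec:differential}

This section does not involve quantum groups. We show that differential
operators along a substitution have rational traces, and that an
identity such as \eqref{eq:bimodule} produces such operators. Throughout,
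$S$ is a commutative $\Q$-algebra, $\cP=S[X_1,\ldots,X_\ell]$, and $V$
is a free $\cP$-module with a finite basis $\cV$.

\subsection{Operators along a substitution}

We use Grothendieck's inductive definition \cite[\S16.8]{EGA}. Let
$\phi$ be an $S$-algebra endomorphism of $\cP$. For
$T\in\operatorname{End}_S(V)$ and $p\in\cP$ put
$[T,p]_\phi=Tp-\phi(p)T$. Set $\cD_\phi^{r}=0$ for $r<0$, and
\[
 \cD_\phi^r=\{T:[T,p]_\phi\in\cD_\phi^{r-1}\text{ for all }p\in\cP\}
 \quad(r\ge0),\qquad \cD_\phi=\bigcup_r\cD_\phi^r.
\]
Each $\cD_\phi^r$ is a $\cP$-bimodule.

\begin{lemma}\label{lem:differential}
\leavevmode
\begin{enumerate}
\item $\cD_\phi^r\,\cD_\psi^{r'}\subseteq\cD_{\phi\psi}^{r+r'}$.
\item If $[T,p]_\phi\in\cD_\phi$ for all $p$ in a finite set of algebra
generators of $\cP$, then $T\in\cD_\phi$.
\item In the basis $\cV$, the elements of $\cD_\phi^r$ are the matrices
with entries of the form $\sum_{|\bk|\le r}p_{\bk}\,\phi\,\partial^{\bk}$,
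where $p_{\bk}\in\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the two identities
\[
 [TT',p]_{\phi\psi}=T[T',p]_\psi+[T,\psi(p)]_\phi T',\qquad
 [T,pp']_\phi=[T,p]_\phi\,p'+\phi(p)[T,p']_\phi.
\]
The matrices in (3) lie in $\cD_\phi^r$ by (1). For the converse, the
maps $\ad_i\colon T\mapsto[T,X_i]_\phi$ commute with each other and
with left multiplication by $\cP$, and $TX_i=(\phi(X_i)+\ad_i)T$.
Taylor's formula gives
$Tp=\sum_{|\bk|\le r}\phi(\partial^{\bk}p)\ad^{\bk}(T)/\bk!$ for
$T\in\cD_\phi^r$. Apply this to the elements of $\cV$.
\end{proof}

\subsection{Traces}

Give the $X_i$ positive degrees and the elements of $\cV$ nonnegative
degrees, and suppose that $\phi$ preserves degree. Let
$\mathfrak m=(X_1,\ldots,X_\ell)$ and
\[
 \delta(s)=\det\bigl(1-s^{\deg}\phi\mid\mathfrak m/\mathfrak m^2\bigr)
   \in1+sS[s].
\]
The following statement is an algebraic relative of the fixed point
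formula of Atiyah and Bott \cite{AB}. A version of it is proved in
\cite[Section~6]{FZ} by expanding in the nonlinear part of $\phi$. We
use cyclicity of the trace instead.

\begin{proposition}\label{prop:trace}
If $T\in\cD_\phi$, then $\Tr_sT\in S[s,\delta^{-1}]$. If
$T\in\cD_\phi^0$, then $\delta\Tr_sT\in S[s]$. On $\cP$ itself,
$\Tr_s\phi=\delta^{-1}$.
\end{proposition}

\begin{proof}
On $\mathfrak m^k/\mathfrak m^{k+1}$ the map $\phi$ is the $k$th
symmetric power of its linear part. So the last assertion is MacMahon's
identity $\sum_k\Tr\operatorname{Sym}^k\Phi=\det(1-\Phi)^{-1}$ for
$\Phi=s^{\deg}\phi|_{\mathfrak m/\mathfrak m^2}$.

By Lemma~\ref{lem:differential}(3), it remains to study
$\theta_{\bk}(p)=\Tr_s(p\,\phi\,\partial^{\bk})$ on $\cP$. Put
$S'=S[s,\delta^{-1}]\subset S[[s]]$, and extend $\theta_{\bk}$ to an
$S'$-linear map $S'[\mathbf X]\to S[[s]]$. Every operator $T$ on $\cP$
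satisfies $\Tr_s(X_iT)=s^{\deg X_i}\Tr_s(TX_i)$. For
$T=p\,\phi\,\partial^{\bk}$ this says
\begin{equation}\label{eq:recursion}
 \theta_{\bk}(Y_ip)=k_i\,s^{\deg X_i}\,\theta_{\bk-\mathbf e_i}(p),
 \qquad Y_i=X_i-s^{\deg X_i}\phi(X_i),
\end{equation}
where the right side is zero if $k_i=0$. The $Y_i$ are homogeneous in
$\mathbf X$, and their linear parts have determinant $\delta$, a unit
of $S'$. By the graded Nakayama lemma they generate the ideal
$(X_1,\ldots,X_\ell)$ of $S'[\mathbf X]$. Every $p$ can thus be written
as $p(0)+\sum_iY_ip_i$.

For $\bk=0$, \eqref{eq:recursion} now gives
$\theta_0(p)=p(0)/\delta$. For $\bk\ne0$ we have $\theta_{\bk}(1)=0$,
because $\phi\,\partial^{\bk}$ lowers the degree. Hence
$\theta_{\bk}(p)\in S'$, by \eqref{eq:recursion} and induction on
$|\bk|$.
\end{proof}

\subsection{Deformations}
\label{subsec:deformations}

Let $\cB$ be an algebra over $S[x]/(x^h)$. Suppose that
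$\hat X_1,\ldots,\hat X_\ell\in\cB$ are central modulo $x$, and that
$\cV\subset\cB$ is a finite set containing $1$ such that the elements
\begin{equation}\label{eq:basis}
 \hat X^{\bk}v=\hat X_1^{k_1}\cdots\hat X_\ell^{k_\ell}v,
 \qquad \bk\in\N^\ell,\ v\in\cV,
\end{equation}
form a basis of $\cB$. The reductions $X_i$ of the $\hat X_i$ generate
a central polynomial subring $\cP$ of $V=\cB/x\cB$, and $V$ is free
over $\cP$ on $\cV$. The basis \eqref{eq:basis} identifies the module
$\cB$ with $V[x]/(x^h)$. An $S[x]$-linear operator on $\cB$ thus has an
expansion $T=\sum_{j<h}x^jT_j$, with components
$T_j\in\operatorname{End}_S(V)$.

\begin{lemma}\label{lem:multiplication}
All components of a left or right multiplication in $\cB$ belong to
$\cD_{\rm id}$.
\end{lemma}

\begin{proof}
Put $G=e^{z_1\hat X_1}\cdots e^{z_\ell\hat X_\ell}\in\cB[[\bz]]$ and
$\mathcal M=G\,\cB[\bz]$. The derivation $[\hat X_i,\cdot\,]$ maps
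$\cB$ into $x\cB$, so it is nilpotent. Conjugation by
$e^{\pm z_i\hat X_i}$ therefore preserves the polynomial ring
$\cB[\bz]$, and is the identity modulo $x$. It follows that
$\mathcal M$ is a $\cB$-bimodule and that
$\partial_{z_i}G\in G(\hat X_i+x\cB[\bz])$. By iteration,
\[
 \bz^{\mathbf j}\partial_{\bz}^{\bk}(Gv)
   \in G\,\bz^{\mathbf j}\hat X^{\bk}v+x\mathcal M.
\]
As $x$ is nilpotent, the elements on the left span $\mathcal M$ over
$S[x]/(x^h)$.

Under the identification of $\cB$ with $V[x]/(x^h)$, the series $Gv$
becomes $e^{\bz\cdot\mathbf X}v$, and
$\bz^{\mathbf j}\partial_{\bz}^{\bk}(Gv)$ becomes
$(\mathbf X^{\bk}\partial_{\mathbf X}^{\mathbf j}e^{\bz\cdot\mathbf X})v$.
If $T$ is a left or right multiplication, then $T(Gv)\in\mathcal M$.
Hence
\[
 T(e^{\bz\cdot\mathbf X}v)
  =\sum_{v'\in\cV}\bigl(T_{v'v}\,e^{\bz\cdot\mathbf X}\bigr)v',
\]
where each $T_{v'v}$ is a finite combination of the operators
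$\mathbf X^{\bk}\partial_{\mathbf X}^{\mathbf j}$ over $S[x]/(x^h)$.
Comparing coefficients of $\bz$ shows that $T$ is the matrix
$(T_{v'v})$.
\end{proof}

Say that $T$ \emph{intertwines} a pair $(y,y')$ of elements of $\cB$ if
either $T(yu)=y'T(u)$ for all $u$, or $T(uy)=T(u)y'$ for all $u$. A bar
denotes reduction modulo $x$.

\begin{proposition}\label{prop:intertwiner}
Let $T$ be an $S[x]$-linear operator on $\cB$ with $T(1)=1$. Suppose
that $T$ intertwines finitely many pairs $(y,y')$ with
$\bar y,\bar y'\in\cP$, and that the $\bar y$ generate $\cP$. Then
$\phi=T_0|_{\cP}$ is an algebra endomorphism of $\cP$ with
$\phi(\bar y)=\bar y'$. Moreover $T_0\in\cD_\phi^0$, and
$T_j\in\cD_\phi$ for all $j$.
\end{proposition}

\begin{proof}
Each pair gives an identity $T\mathsf L=\mathsf L'T$, where $\mathsf L$
and $\mathsf L'$ are multiplications with $\mathsf L_0=\bar y$ and
$\mathsf L_0'=\bar y'$. Its coefficient of $x^j$ is
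\[
 T_j\bar y-\bar y'T_j
   =\sum_{i=1}^j(\mathsf L_i'T_{j-i}-T_{j-i}\mathsf L_i).
\]
Take $j=0$. If $p$ is a polynomial in the $\bar y$, and $p'$ is the
same polynomial in the $\bar y'$, we get $T_0(pu)=p'T_0(u)$. Setting
$u=1$ gives $p'=T_0(p)$. This proves the assertions about $\phi$ and
$T_0$. For $j>0$ the left side is $[T_j,\bar y]_\phi$. The right side
lies in $\cD_\phi$ by induction on $j$ and
Lemmas~\ref{lem:multiplication} and~\ref{lem:differential}(1). So
$T_j\in\cD_\phi$ by Lemma~\ref{lem:differential}(2).
\end{proof}

\section{Rationality at roots of unity}
\label{sec:roots}

We now check the hypotheses of Section~\ref{sec:differential} for the
braid operators. Let $\zeta$ have order $m\ge1$ and let $h\ge1$. Put
\[
 S=\Q(\zeta)[\bt^{\pm1}],\qquad
 \cB=B_\Lambda\otimes_\Lambda S[x]/(x^h),\qquad Q\longmapsto\zeta+x.
\]

\subsection{Central powers}

Let $\hat X_{ij}^{(a)}=(f_{ij}^{(a)})^m$, and let $X_{ij}^{(a)}$ be its
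reduction modulo $x$. In particular $X_{ii}^{(a)}=1$.

\begin{lemma}\label{lem:frobenius}
The $X_{ij}^{(a)}$ are central in $\cB/x\cB$, and in this algebra
\begin{equation}\label{eq:frobenius}
 \bigl(f_{ij}^{(a,a+1)}\bigr)^m=\sum_{k=i}^jX_{ik}^{(a)}X_{kj}^{(a+1)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:exchange}, $X_{ij}^{(a)}$ commutes with the other strands.
Within a strand only the pairs in \eqref{eq:linked} need attention.
That relation has the form $zy=Qyz+(1-Q)c$, where $c$ commutes with $y$
and $z$ by Lemma~\ref{lem:relations}. Induction on the exponent gives
\[
 zy^m=Q^my^mz+(1-Q^m)cy^{m-1},\qquad
 z^my=Q^myz^m+(1-Q^m)cz^{m-1},
\]
and centrality follows from $\zeta^m=1$.

Let $u_k=f_{ik}^{(a)}f_{kj}^{(a+1)}$ be the summands in
Lemma~\ref{lem:coproduct}. The $f_{ik}$ commute with one another, and
so do the $f_{kj}$. For $i\le k,l\le j$, the exponent
$\langle\alpha_{kj},\alpha_{il}\rangle$ is $1$ if $k<l$ and $0$
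otherwise. Hence $u_k^m=X_{ik}^{(a)}X_{kj}^{(a+1)}$, and
$u_ku_l=\zeta u_lu_k$ for $k<l$. The quantum binomial theorem at a
primitive $m$th root gives $(\sum_ku_k)^m=\sum_ku_k^m$.
\end{proof}

List the $\hat X_{ij}^{(a)}$ with $i<j$ as
$\hat X_1,\ldots,\hat X_\ell$, and let $\cV$ be the set of basis
monomials whose exponents are all less than $m$. By centrality, the
elements \eqref{eq:basis} reduce modulo $x$ to the monomial basis. They
are therefore a basis of $\cB$ in each height, and we are in the
setting of Section~\ref{subsec:deformations}.

\subsection{Burau matrices and the Alexander product}

Let $\Psi_\beta(\tau)$ be the unreduced Burau matrix of $\beta$, in
which $\sigma_a$ has the block
$\left(\begin{smallmatrix}1-\tau&\tau\\1&0\end{smallmatrix}\right)$ in
the positions $a,a+1$. Let $\Psi_\beta'$ be obtained by removing its
first row and column. Burau's formula states that
\begin{equation}\label{eq:burau}
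 \det\bigl(I-\Psi_\beta'(\tau)\bigr)=\tau^{(w-b+1)/2}\Delta_K(\tau).
\end{equation}
It is usually given for the reduced matrix, with an additional factor
$1+\tau+\cdots+\tau^{b-1}$ on the right \cite[Section~3.4]{KT}. The two
forms are equivalent. Indeed, $\Psi_\beta$ fixes the column
$(1,\ldots,1)^{\mathsf T}$ and the row $(1,\tau,\ldots,\tau^{b-1})$, so
the adjugate of $I-\Psi_\beta$ is their product times
$\det(I-\Psi_\beta')$. The trace of this adjugate is the reduced
determinant.

\begin{proof}[Proof of Theorem~\ref{main:series}(2) and (3)]
By \eqref{eq:bimodule}, the operator $\sR_a$ intertwines the pairs
\[
 \bigl(\hat X_{ij}^{(a')},\,\hat X_{ij}^{(a')}\bigr),\qquad
 \bigl((f_{ij}^{(a,a+1)})^m,\,(f_{ij}^{(a,a+1)})^m\bigr),\qquad
 \bigl(\hat X_{ij}^{(a+1)},\,\bt^{-m\alpha_{ij}}\hat X_{ij}^{(a)}\bigr),
\]
where $i<j$ and $a'\ne a,a+1$. By \eqref{eq:frobenius}, the members of
the middle pair reduce to $X_{ij}^{(a)}+X_{ij}^{(a+1)}$ plus products
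of variables attached to shorter intervals. Induction on $j-i$ shows
that the reductions of the first members generate $\cP$, and that those
of the second members do too. So Proposition~\ref{prop:intertwiner}
applies to $\sR_a$ and, with the pairs reversed, to $\sR_a^{-1}$. It
applies to $\kappa$ with the pairs $(\hat X_i,\kappa(\hat X_i))$.

Put $T=\kappa\sR_\beta$, and let $\phi$ be the composite of the
substitutions attached to its factors. It preserves height. By
Lemma~\ref{lem:differential}(1), $T_0\in\cD_\phi^0$ and
$T_j\in\cD_\phi$ for all $j<h$.

We compute $\phi$ on $\mathfrak m/\mathfrak m^2$. Fix a root
$\alpha=\alpha_{ij}$, and write $X^{(a)}=X_{ij}^{(a)}$ and
$\tau=\bt^{-m\alpha}$. The substitution of $\sR_a$ fixes $X^{(a')}$ and
$X^{(a)}+X^{(a+1)}$, and sends $X^{(a+1)}$ to $\tau X^{(a)}$. This is
the Burau matrix of $\sigma_a$. The substitution of $\kappa$ kills
$X^{(1)}$ and, as $\zeta^m=1$, fixes the other $X^{(a)}$. The
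determinant of Proposition~\ref{prop:trace} is therefore
\[
 \delta(s)=\prod_{\alpha>0}
   \det\bigl(I-s^{m\hgt\alpha}\,\Psi_\beta'(\bt^{-m\alpha})\bigr)
   \in\Z[\bt^{\pm1}][s].
\]
Put $\delta_m=\delta/\mu(\bt^m)$. Formula \eqref{eq:burau} and the
symmetry of $\Delta_K$ give $\delta_m(1)=D(\bt^m)$.

Choosing $h>j$, we have $[x^j]Z|_{Q=\zeta+x}=\mu(\bt)\Tr_sT_j$, so
part~(2) follows from Proposition~\ref{prop:trace}. For $m=1$ we have
$\cV=\{1\}$ and $T_0=\phi$. Thus $Z|_{Q=1}=\mu(\bt)/\delta=1/\delta_1$,
which is part~(3).
\end{proof}

\section{Summation and the relative lift}
\label{sec:summation}

It remains to set $s=1$. From here on we use only the statement of
Theorem~\ref{main:series}.

Let $C$ be a commutative ring. Call $F\in C[[s]]$ \emph{summable} if
$\delta F\in C[s]$ for some $\delta\in C[s]$ with
$\delta(1)\in C^\times$, and define its \emph{sum} to be
$(\delta F)(1)/\delta(1)$.

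\begin{lemma}\label{lem:summation}
The sum does not depend on $\delta$, and the sum of a polynomial is its
value at $s=1$. A ring homomorphism $C\to C'$ preserves summability and
sums.
\end{lemma}

\begin{proof}
If $\delta'$ is another choice, evaluate the identity of polynomials
$\delta'\cdot(\delta F)=\delta\cdot(\delta'F)$ at $s=1$. For a
polynomial take $\delta=1$. For the image of $F$ under a homomorphism
take the image of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:lift}]
\emph{Construction.} Make $R_{\zeta,h}=R_\zeta[x]/(x^h)$ a
$\Lambda$-algebra by $Q\mapsto\zeta+x$. By
Theorem~\ref{main:series}(2), a power of $\delta_m$ multiplies the
image of $Z$ in $R_{\zeta,h}[[s]]$ into a polynomial. Since
$\delta_m(1)=D(\bt^m)$ is a unit, this image is summable. By
Lemma~\ref{lem:summation} the sums are compatible as $h$ varies, and
they define $g_\zeta\in R_\zeta[[x]]$. For $h=1$, parts~(2) and~(3) of
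Theorem~\ref{main:series} give the two assertions about the constant
terms.

\emph{Galois equivariance.} A Galois automorphism taking $\zeta$ to
$\zeta'$ induces a $\Lambda$-algebra map $R_{\zeta,h}\to R_{\zeta',h}$.
By the lemma it takes $g_\zeta$ to $g_{\zeta'}$.

\emph{Gluing.} For $\zeta,\xi,\mathcal O$ as in
Definition~\ref{def:relative}, consider the $\Lambda$-algebra
\[
 C=(\mathcal O/p^k)[\bt^{\pm1},D(\bt^m)^{-1}][x]/(x^h),
 \qquad Q\longmapsto\xi+x.
\]
The element $D(\bt^{pm})$ is a unit of $C$, being congruent to
$D(\bt^m)^p$ modulo $p$. So there is a natural $\Lambda$-algebra map
$R_{\xi,h}\to C$. The element $x+\xi-\zeta$ is nilpotent in $C$. So for
large $h'$ there is also a $\Lambda$-algebra map $R_{\zeta,h'}\to C$
with $x\mapsto x+\xi-\zeta$. By the lemma, both sides of
\eqref{eq:gluing} reduce to the sum of $Z$ in $C$. As $k$ and $h$ are
arbitrary, \eqref{eq:gluing} holds.

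\emph{Values.} The substitution $\bt=(\zeta+x)^{\br}$ sends $D(\bt^m)$
to $1+O(x)$, so it defines a homomorphism
$R_{\zeta,h}\to\Z[\zeta][x]/(x^h)$. By Theorem~\ref{main:series}(1),
$J_{\br}\in A$, and the image of $Z$ is a polynomial with sum
$J_{\br}(\zeta+x)$. Hence $(g_\zeta)$ has the value $J_{\br}$ at $\br$.

\emph{Uniqueness.} We argue as in \cite[Section~4]{FZ}. Suppose that
$g\in R_\zeta[[x]]$ is nonzero and vanishes under all substitutions
$\bt=(\zeta+x)^{\br}$. Put $t_i=1+u_i$ and $x=\zeta\epsilon$. Since
$D(\mathbf1)=1$, this embeds $R_\zeta[[x]]$ in
$\Z[\zeta][[\mathbf u,\epsilon]]$. Let $g_*$ be the lowest nonzero
homogeneous part of $g$. For $\br\in m\N^d$ the substitution reads
$u_i=r_i\epsilon+O(\epsilon^2)$, so $g_*(\br,1)=0$. A polynomial that
vanishes on $m\N^d$ is zero. Hence $g_*=0$, a contradiction.

\emph{The Newton element.} Fix $k\ge1$. By
Theorem~\ref{main:series}(1), a sufficiently long partial sum
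$Z_0+\cdots+Z_N\in\Lambda$ takes the value $J_{\br}$ at $\bt=Q^{\br}$
for every $\br$ in the box $\{0,\ldots,k-1\}^d$. The polynomials
$\prod_{0\le j<k}(t_i-Q^j)$ vanish on this box, are monic, and have
unit constant terms. Modulo them, the partial sum is therefore an
$A$-linear combination of the $P_{\bk}$ with $\bk$ in the box. By
triangularity its coefficients are the Newton coefficients $c_{\bk}$ of
$\br\mapsto J_{\br}$. So all $c_{\bk}$ lie in $A$, and they define
$\mathcal J_{K,n}\in\mathcal N_d^+(A)$. A Newton series is determined
by its values. Hence this series is both the element constructed in
\cite{FZ} and the Newton image of $(g_\zeta)$.
\end{proof}

\section{The trefoil}
\label{sec:trefoil}

As an illustration, we compute $Z$ from \eqref{eq:bimodule} for $n=b=2$
and $\beta=\sigma_1^3$. Put $y=f_1^{(1)}$, $z=f_1^{(2)}$ and
$\sR=\sR_1$. Then $zy=Qyz$, and
\[
 \sR((y+z)u)=(y+z)\sR(u),\qquad \sR(uz)=t^{-1}\sR(u)y.
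\]
Here $\mu=t^{-1}$, so $Z_N$ is $t^{-1}Q^{-N}$ times the coefficient of
$z^N$ in $\sR^3(z^N)$.

The first crossing gives $\sR(z^N)=t^{-N}y^N$. For the second, the
identity $y^{N+1}=(y+z)y^N-Q^Ny^Nz$ shows by induction that the
coefficient of $y^N$ in $\sR(y^N)$ is $\prod_{0\le k<N}(1-Q^kt^{-1})$.
For the third, write an element $u$ of height $N$ as
$u_0(y+z)^N+u_1z$, where $u_0$ is its coefficient of $y^N$. The
coefficient of $z^N$ in $\sR(u)$ is then $u_0$. Together these give
\eqref{eq:trefoil}, which at $s=1$ is the familiar trefoil series;
compare \cite{HL}.

At $t=Q$ and $s=1$ the series equals $Q^{-1}+Q^{-3}-Q^{-4}$, the Jones
polynomial. At a root of order $m$ one has
$Z_{N+m}=t^{-m}(1-t^{-m})Z_N$, and therefore
\[
 g_\zeta(t,0)=\frac{t^m\,(Z_0+\cdots+Z_{m-1})|_{Q=\zeta}}{t^m-1+t^{-m}}.
\]
The denominator is $\Delta_K(t^m)$, and the numerator is $1$ when
$m=1$.

\section*{Declaration of AI Use}
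This paper, including its proofs, was written by an AI system.

\begin{thebibliography}{99}

\bibitem{AB}
M.~F. Atiyah and R.~Bott,
\emph{A Lefschetz fixed point formula for elliptic differential operators},
Bull. Amer. Math. Soc. \textbf{72} (1966), 245--250.

\bibitem{BNG}
D.~Bar-Natan and S.~Garoufalidis,
\emph{On the Melvin--Morton--Rozansky conjecture},
Invent. Math. \textbf{125} (1996), 103--133.

\bibitem{BV}
D.~Bar-Natan and R.~van der Veen,
\emph{Perturbed Gaussian generating functions for universal knot invariants},
arXiv:2109.02057.

\bibitem{BG}
A.~Beliakova and E.~Gorsky,
\emph{Cyclotomic expansions for $\mathfrak{gl}_N$ link invariants via
interpolation Macdonald polynomials},
Selecta Math. (N.S.) \textbf{30} (2024).

\bibitem{DCK}
C.~De Concini and V.~G. Kac,
\emph{Representations of quantum groups at roots of $1$},
Progr. Math. \textbf{92}, Birkh\"auser, 1990, 471--506.

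\bibitem{FZ}
H.~Fang and T.~Zhou,
\emph{Nonsymmetric Newton interpolation and relative Habiro lifts of
type-$A$ knot invariants},
arXiv:2611.35491.

\bibitem{GKashaev}
S.~Garoufalidis and R.~Kashaev,
\emph{Multivariable knot polynomials from braided Hopf algebras with
automorphisms},
arXiv:2311.11528.

\bibitem{GKricker}
S.~Garoufalidis and A.~Kricker,
\emph{A rational noncommutative invariant of boundary links},
Geom. Topol. \textbf{8} (2004), 115--204.

\bibitem{GL}
S.~Garoufalidis and T.~T.~Q. L\^e,
\emph{The colored Jones function is $q$-holonomic},
Geom. Topol. \textbf{9} (2005), 1253--1293.

\bibitem{GW}
S.~Garoufalidis and C.~Wheeler,
\emph{A lift of the colored Jones polynomial of a knot},
arXiv:2603.01619.

\bibitem{EGA}
A.~Grothendieck,
\emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie},
Publ. Math. IH\'ES \textbf{32} (1967).

\bibitem{HL}
V.~Huynh and T.~T.~Q. L\^e,
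\emph{On the colored Jones polynomial and the Kashaev invariant},
J. Math. Sci. \textbf{146} (2007), 5490--5504.

\bibitem{KR}
R.~Kashaev and N.~Reshetikhin,
\emph{Invariants of links with flat connections in their complements. II.
Holonomy $R$-matrices related to quantized universal enveloping algebras
at roots of $1$},
arXiv:math/0202212.

\bibitem{KT}
C.~Kassel and V.~Turaev,
\emph{Braid Groups},
Grad. Texts in Math. \textbf{247}, Springer, 2008.

\bibitem{Lusztig}
G.~Lusztig,
\emph{Introduction to Quantum Groups},
Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem{MW}
J.~Martel and S.~Willetts,
\emph{Unified invariant of knots from homological braid action on Verma
modules},
arXiv:2112.15204.

\bibitem{Nagasaka}
A.~Nagasaka,
\emph{A semiclassical limit of large-colour state sums for semisimple Lie
algebras},
arXiv:2610.10269.

\bibitem{RT}
N.~Yu. Reshetikhin and V.~G. Turaev,
\emph{Ribbon graphs and their invariants derived from quantum groups},
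Comm. Math. Phys. \textbf{127} (1990), 1--26.

\bibitem{Rozansky}
L.~Rozansky,
\emph{The universal $R$-matrix, Burau representation, and the
Melvin--Morton expansion of the colored Jones polynomial},
Adv. Math. \textbf{134} (1998), 1--31.

\bibitem{Yamane}
H.~Yamane,
\emph{A Poincar\'e--Birkhoff--Witt theorem for quantized universal
enveloping algebras of type $A_N$},
Publ. Res. Inst. Math. Sci. \textbf{25} (1989), 503--520.

\end{thebibliography}
\end{document}
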